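\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathfrak N}}
\newcommand{\pa}{{\partial}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\img}{\operatorname{im}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Bordisms of fold maps and Morin maps]
{Bordisms of fold maps and Morin maps in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a map of positive codimension into a manifold $P$ is homotopic to a Morin map exactly when it is homotopic to a fold map in $P\times\R$, and that the two corresponding cobordism groups are isomorphic. We compute the unoriented bordism groups of fold maps and of Morin maps in every dimension and every positive codimension. We also solve the elimination problem for these groups: a map is bordant to a fold map, or to a Morin map, if and only if an explicit family of its characteristic numbers vanishes. Two immersions which are bordant as maps are always bordant through a fold map.
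\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
Let $f\colon M\to P$ be a generic smooth map of a closed $n$-manifold into an $(n+k)$-manifold, $k\ge1$. It is a {\em Morin map} if $\dim\ker(df)\le1$ everywhere. Such maps may have any of the singularities $\Sigma^{1,0},\Sigma^{1,1,0},\dots$. If only the first of these occurs, then $f$ is a {\em fold map}. Near a singular point, a fold map is the product of an identity map with the Whitney umbrella
\begin{equation}\label{e:umb}
(y,x)\mapsto(y,xy,x^2),\qquad y\in\R^k,\ x\in\R.
\end{equation}
Its singular set $\Sigma(f)$ is therefore immersed in $P$. The normal bundle of this immersion comes with a splitting $(\ell\otimes\gamma)\oplus\gamma\oplus\R$, where $\ell=\ker(df)$ and $\gamma$ has rank $k$. We call such a splitting an {\em umbrella structure}.

Two equivalence relations are in use. A {\em cobordism} keeps the target fixed: it maps a cobordism of the sources into $P\times[0,1]$. A {\em bordism} maps it into an arbitrary cobordism between closed targets. Requiring all maps to be fold maps, we get the cobordism groups $\Sigma^{1,0}(n,P)$ and the bordism groups $C^{1,0}(n,k)$. Morin maps give groups $\Sigma^1(n,P)$ and $C^1(n,k)$, and arbitrary maps give Stong's bordism groups $C(n,k)$ \cite{St}. A subscript ``so'' indicates oriented manifolds.

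Ekholm, Sz\H ucs and Terpai \cite{ESzT} studied the fold groups for $n=2k+1$, the first dimension in which cusps appear on a cobordism. They proved in particular that $C^{1,0}(2k+1,k)\approx C(2k+1,k)$. Terpai \cite{T1} treated $n=2k+2$. He also found the ideal of Stiefel--Whitney classes which vanish on fold maps, and applied it to fold bordism in a restricted range \cite{T2}. In arbitrary dimension, Sz\H ucs \cite{Sz} computed the ranks of the oriented Morin cobordism groups. He also showed that characteristic classes decide whether a singularity can be eliminated from {\em some multiple} of a class. This says nothing about the unoriented bordism groups, which consist of $2$-torsion. See \cite{Cs} for a survey.

Our first result shows that the theories of fold maps and of Morin maps are the same, up to a shift of codimension. Feh\'er and Matszangosz \cite{FM} found cohomological evidence for a close relation between the two.

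\begin{theo}\label{t1}
Let $M$ be a closed $n$-manifold and $P$ an $(n+k)$-manifold, $k\ge1$.
\begin{itemize}
\item[{\rm (a)}] A map $f\colon M\to P$ is homotopic to a Morin map if and only if $(f,0)\colon M\to P\times\R$ is homotopic to a fold map.
\item[{\rm (b)}] There are isomorphisms
$$
\Sigma^1(n,P)\approx\Sigma^{1,0}(n,P\times\R),\qquad
\Sigma^1_{\rm so}(n,P)\approx\Sigma^{1,0}_{\rm so}(n,P\times\R),
$$
the second for oriented $P$, which preserve the class of the map in $\N_n(P)$, respectively $\Omega_n(P)$.
\end{itemize}
\end{theo}

Theorem \ref{t1} is proved in Section \ref{sec:2}. It transfers every computation for one family to the other. For instance, the group $\Omega_{4m-1}\oplus\Z_{3^t}$ of \cite[Theorem 1 (c)]{ESzT} is also the cobordism group of Morin maps of oriented $(4m-1)$-manifolds into $\R^{6m-3}$, for $m\ge2$.

The groups $C^{1,0}(n,k)$ and $C^1(n,k)$ are $\Z_2$-vector spaces. To give their dimensions, we define for a power series $\lambda=\sum_{i>0}\lambda_it^i$
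$$
E(\lambda)=\prod_{i>0}(1+t^i)^{\lambda_i},\qquad
\Delta\lambda=\lambda(t)-\lambda(t^2),\qquad
R\lambda=\sum_{s\ge0}\frac{\lambda(t^{2^s})}{\prod_{0\le i<s}(1-t^{2^s-2^i})},
$$
and we put
$$
h_k=\frac{t^k}{(1-t)\cdots(1-t^k)},\qquad g_k=\frac{t^kh_k}{1-t},\qquad
\kappa_k=Rg_k-Rh_k+h_k.
$$
Let $\N(t)=\prod_{i\ne2^j-1}(1-t^i)^{-1}$ be the Poincar\'e series of $\N_\ast$. Sources may be empty, so the sums below start at $n=-k$.

\begin{theo}\label{t2}
For every $k\ge1$ the following hold.
\begin{itemize}
\item[{\rm (a)}] $\displaystyle\sum_n\dim C^{1,0}(n,k)\,t^{n+k}=\N(t)\,E(h_k+t\,\Delta\kappa_k)$.
\item[{\rm (b)}] $\displaystyle\sum_n\dim C^{1}(n,k)\,t^{n+k}=\N(t)\,E(\kappa_{k+1}+t^{-1}\Delta h_{k+1})$.
\item[{\rm (c)}] The forgetful morphism $C^{1,0}(n,k)\to C(n,k)$ is injective if and only if $n\le3k+1$. The morphism $C^{1}(n,k)\to C(n,k)$ is injective if and only if $n\le3k+4$.
\end{itemize}
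\end{theo}

For example, $C^{1,0}(n,1)$ has dimension $1,2,3,6,10,18$ for $n=0,\dots,5$. Parts (a) and (b) are proved in Subsection \ref{s:groups}, and part (c) in Subsection \ref{s:elim}.

We next describe which maps are bordant to fold maps or to Morin maps. Write $\nu_f=f^\ast TP-TM$, and let $f_!$ be the Gysin homomorphism. The {\em characteristic numbers} of a map of closed manifolds are
\begin{equation}\label{e:num}
\bigl\langle\phi_0(TP)\,f_!\phi_1(\nu_f)\cdots f_!\phi_l(\nu_f),[P]\bigr\rangle,
\qquad\phi_i\in\Z_2[w_1,w_2,\dots].
\end{equation}
Let $J_k\subset\Z_2[w_1,w_2,\dots]$ be Terpai's ideal, generated by
$$
w_iw_j+w_{i'}w_{j'},\qquad i,j,i',j'\ge k,\quad i+j=i'+j'.
$$

\begin{theo}\label{t3}
Let $n\ge0$ and $k\ge1$ be arbitrary.
\begin{itemize}
\item[{\rm (a)}] A class in $C(n,k)$ contains a fold map if and only if its numbers \eqref{e:num} with $l\ge1$ and $\phi_1\in J_k$ all vanish.
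\item[{\rm (b)}] It contains a Morin map if and only if those with $l\ge 1$ and $\phi_1\in J_{k+1}$ all vanish.
\item[{\rm (c)}] Two fold maps $f_0,f_1$ are fold bordant if and only if some cobordism between their targets carries both a bordism of $f_0$ and $f_1$ as arbitrary maps, and a bordism of the immersions $f_j|\Sigma(f_j)$ with umbrella structure. No relation between these two bordisms is required. In particular, immersions which are bordant as maps are fold bordant.
\end{itemize}
\end{theo}

Theorem \ref{t3} is proved in Subsection \ref{s:elim}. For immersions, the analogue of (a) and (b) is due to Brown \cite{Br}. The last sentence of (c) is an analogue, for bordism in positive codimension, of the Kahn--Priddy theorem \cite{KP}.

Theorems \ref{t2} and \ref{t3} come from one computation, made in Section \ref{sec:3}: in the homology of the classifying space of immersions, the link of the umbrella kills exactly the Dyer--Lashof operations. The Hopf algebra technique goes back to Moore and Smith \cite{MS}. Our use of it follows the computations of Galatius \cite{Ga} and Randal-Williams \cite{RW} for Madsen--Tillmann spectra. The role of unstable relations in the homology of infinite loop spaces is studied in general in \cite{KM}.

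In Section \ref{sec:5} we determine an exponent in the oriented bordism groups which was left open in \cite{ESzT}. We do not compute the remaining oriented groups, nor the groups with fixed target, which are stable cohomotopy groups with coefficients in Thom spectra.

\section{Lifting Morin maps}\label{sec:2}
We compare the two conditions on jets. For $n\le p$, let $\cM$ be the space of linear maps $\R^n\to\R^p$ with kernel of dimension at most $1$. Let $\cF$ be the space of fold $2$-jets $(L,q)$ from $\R^n$ to $\R^{p+1}$. Thus $L$ is linear with $\dim\ker L\le1$, the map $q$ is quadratic, and $q(x)\notin\img L$ for $0\ne x\in\ker L$. With $e$ the last basis vector of $\R^{p+1}$, define the $O(n)\times O(p)$-equivariant map
$$
\iota\colon\cM\to\cF,\qquad\iota(L)=(L,|x|^2e).
$$
The next lemma is in the spirit of Ando's description of the fold jets in non-positive codimension \cite{A1}.

\begin{lemm}\label{l:jets}
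The map $\iota$ is $(p-1)$-connected.
\end{lemm}

\begin{proof}
Let $\cE\subset\cF\times S^p$ consist of the triples $(L,q,v)$ such that
\begin{equation}\label{e:pos}
\langle q(x),\bar v\rangle>0\quad\text{for }0\ne x\in\ker L,
\end{equation}
where $\bar v$ is the component of $v$ orthogonal to $\img L$. Kernel and image vary continuously on the closed set where $L$ is singular, so $\cE$ is open. Hence $\cE\to\cF$ is a microfibration. Its fibers are $S^p$ for injective $L$ and open hemispheres otherwise. A microfibration with $(p-1)$-connected fibers is $p$-connected \cite[Proposition 2.6]{GRW}.

The other projection $\cE\to S^p$ is $O(p+1)$-equivariant, hence a fiber bundle. So the inclusion of its fiber $\cE_0$ over $e$ is $(p-1)$-connected. It remains to deform $\cE_0$ onto $\iota(\cM)$.

Let $(L,q)\in\cE_0$ and write $L=(L_0,\lambda)$ with $L_0\colon\R^n\to\R^p$. If $L$ is singular, then $e\notin\img L$ by \eqref{e:pos}. It follows that $L_0\in\cM$, whether or not $L$ is singular. Condition \eqref{e:pos} for $v=e$ is convex in $q$, and $|x|^2e$ satisfies it, because $\langle e,\bar e\rangle=|\bar e|^2>0$ for singular $L$. So we may first move $q$ linearly to $|x|^2e$. Then we move $L$ through $L_s=(L_0,s\lambda)$, from $s=1$ to $s=0$. Whenever $L_s$ is singular we have $\ker L_s=\ker L_0$, so $e\notin\img L_s$, and \eqref{e:pos} persists.
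\end{proof}

We recall the classifying spectra from \cite{Sz}; see also \cite{RSz,A2,Sa}. Given a class of singularities of codimension $k$, form the bundle over $BO(N+k)$ whose fiber consists of the allowed jets from $\R^N$ to the fiber of the universal bundle. Its limit as $N\to\infty$ is the Kazarian space. This space carries a virtual normal bundle of rank $k$, whose Thom spectrum $X$ maps to $\Sigma^kMO$. The cobordism group in a target $P$ is $[P^+,X]$, where $P^+$ is the one-point compactification. The bordism group is $\N_{n+k}(\Omega^\infty X)$. The oriented groups arise in the same way over $BSO$.

We write $X^{1,0}_k$ and $X^1_k$ for the spectra of fold maps and of Morin maps. Among jets of corank at most one, the non-Morin jets have infinite codimension, so $X^1_k$ may be formed from $1$-jets.

\begin{proof}[Proof of Theorem \ref{t1}]
In positive codimension both the Morin condition and the fold condition satisfy the $h$-principle \cite{dP}. So (a) compares the existence of sections of two bundles over $M$, with fibers $\cM$ and $\cF$, where $p=n+k$. After choosing metrics, $\iota$ gives a fiberwise map between these bundles. It is $n$-connected on fibers by Lemma \ref{l:jets}. Hence one bundle has a section if and only if the other has.

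For (b), $\iota$ maps the $N$-th stage of the Kazarian space of Morin maps of codimension $k$ to that of fold maps of codimension $k+1$. This map covers $BO(N+k)\to BO(N+k+1)$ and is $(N+k-1)$-connected. It commutes with stabilization in $N$ up to the fiberwise homotopy which rescales the square of the new variable. In the limit we get an equivalence
\begin{equation}\label{e:eq}
\Sigma X^1_k\simeq X^{1,0}_{k+1}\qquad\text{over }\Sigma^{k+1}MO,
\end{equation}
and likewise over $MSO$. Since $(P\times\R)^+=\Sigma P^+$, this proves (b).
\end{proof}

\section{The link of the umbrella}\label{sec:3}
In this section and the next, coefficients are in $\Z_2$, and ``series'' means Poincar\'e series. Fix $k\ge1$ and omit it from $h_k$, $g_k$, $\kappa_k$. Write $\Gamma=\Omega^\infty\Sigma^\infty$ and
$$
Y=MO(k),\qquad X=X^{1,0}_k,\qquad\cX=\Omega^\infty X,\qquad\cG=\Omega^\infty\Sigma^kMO.
$$
Thus $\Gamma Y$, $\cX$ and $\cG$ classify immersions, fold maps and all maps. Let $T$ be the Thom space of $(\ell\otimes\gamma)\oplus\gamma$ over $BO(k)\times\R P^\infty$. Then $\tilde H^\ast Y$ has series $h$, and $\tilde H^\ast T$ has series $g$.

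There is a cofibration of spectra $Y\to X\to\Sigma T$, in which the second map records the immersed singular set \cite{Sz,T3}. The connecting map is adjoint to the map
$$
\pa\colon T\to\Gamma Y
$$
which classifies the link of the umbrella. This link is the restriction of \eqref{e:umb} to the preimage of the unit sphere. It is an $O(k)\times O(1)$-equivariant immersion $S^k\to S^{2k}-\{(0,0,-1)\}$, and it has no triple points. By \cite{KS}, $\pa$ therefore factors through the second stage $\Gamma_2Y$ of the configuration space filtration of $\Gamma Y$. We will need no other information about $\pa$.

\subsection{The cohomology of $X$}
Let $U$ denote the Thom class, and let $r\colon H^\ast X\to\tilde H^\ast Y$ be the restriction. Part (a) of the following lemma is due to Terpai \cite{T2}.

\begin{lemm}\label{l:coh}
${}$
\begin{itemize}
\item[{\rm (a)}] The map $H^\ast\Sigma^kMO\to H^\ast X$ is onto, with kernel $J_kU$. The sequence $0\to\Sigma\tilde H^\ast T\to H^\ast X\to\tilde H^\ast Y\to0$ is exact.
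\item[{\rm (b)}] The classes $Sq^iy$ with $y\in H^\ast X$ and $i>|y|$ span $\Sigma B$, for a subspace $B\subset\tilde H^\ast T$ with series $h(t^2)/(1-t)$.
\item[{\rm (c)}] The span of the classes $Sq^iy$ with $i\ge|y|$ has series $h(t^2)/(1-t)$.
\end{itemize}
\end{lemm}

\begin{proof}
On the singular stratum $BO(k)\times\R P^\infty$ of the Kazarian space, the virtual normal bundle is $\gamma+\R-\ell$. With $a=w_1(\ell)$, restriction to this stratum gives a map
$$
\rho\colon H^\ast X\to\Sigma\,a^{-1}\tilde H^\ast Y[a],\qquad Sq^j(a^{-1})=a^{j-1}.
$$
For this bundle $w_1,\dots,w_k,a$ are algebraically independent, and $w_{k+j}=a^jw_k$. So $\rho$ vanishes on the image of $J_kU$. Modulo $J_k$, the polynomial ring is spanned by the elements $m$ and $mw_{k+j}$, where $m$ is a monomial in $w_1,\dots,w_k$ and $j\ge1$. These stay linearly independent on the stratum. Hence the composite of $H^\ast\Sigma^kMO\to H^\ast X$ with $\rho$ has kernel $J_kU$, and its image has series $h+tg$. By the cofibration, the series of $H^\ast X$ is at most $h+tg$. This proves (a), and shows that $\rho$ is injective.

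Let $y\in H^dX$ and $u=r(y)$. Then $\rho(y)=\Sigma(a^{-1}u+y')$, where $y'\in\tilde H^\ast Y[a]$ has degree $d-1$. For $i\ge d$ we have $Sq^iy'=0$, and so
$$
\rho(Sq^iy)=\Sigma\,a^{i-d-1}St(u),\qquad St(u)=\sum_ja^{d-j}Sq^ju.
$$
Now $St(u)\equiv u^2$ modulo $a$, and squaring is injective on $\tilde H^\ast Y$. So the elements $a^jSt(u)$, for $j\ge-1$ and $u$ in a basis, are linearly independent. Those with $j\ge0$ come from the kernel of $r$. Since $r$ is onto, (b) and (c) follow.
\end{proof}

\subsection{The Hopf algebras}
We use the following facts about connected bicommutative Hopf algebras of finite type over $\Z_2$; see \cite{MM}.
\begin{itemize}
\item[(H1)] The source of a morphism is free over the Hopf kernel, with quotient the image. The target is free over the image. A morphism is injective if it is injective on primitives.
\item[(H2)] If a Hopf algebra is generated by its primitives, and these have series $\lambda$, then it has series $E(\lambda)$. Each of its Hopf ideals is generated by primitives, and the primitives of the quotient are images of primitives.
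\item[(H3)] A Hopf algebra without nilpotent elements is polynomial. A decomposable primitive element is a square.
\end{itemize}
A polynomial algebra with series $E(\lambda)$ has generators with series $\Delta\lambda$.

A cohomology class of a spectrum determines a primitive class of its infinite loop space, which we call {\em stable}. The space $\cG$ is a product of Eilenberg--Mac Lane spaces. By Serre's theorem, its cohomology is generated by primitives, and all primitives are stable.

Recall from \cite{CLM} the homology of $\Gamma Z$ for connected $Z$. It is polynomial on the elements $Q_{i_1}\cdots Q_{i_s}z$, where $s\ge0$, $0<i_1\le\dots\le i_s$, and $z$ runs through a basis of $\tilde H_\ast Z$. Here $Q_i$ is the Dyer--Lashof operation from degree $d$ to degree $2d+i$, and $Q_0z=z^2$. If $\tilde H_\ast Z$ has series $\lambda$, then $H_\ast\Gamma Z$ has series $E(R\lambda)$. The subspace $H_\ast\Gamma_2Z$ is spanned by $1$, $z$, $zz'$ and $Q_iz$.

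Let $\cD\subset H_\ast\Gamma Y$ be generated by the polynomial generators with $s\ge1$ together with the squares of those with $s=0$. This is a polynomial sub-Hopf algebra, with series $E(Rh-h)$. It is the smallest subalgebra which contains all $Q_iy$, $y\in\tilde H_\ast Y$, $i\ge0$, and is closed under Dyer--Lashof operations.

\begin{lemm}\label{l:hopf}
The Hopf kernel of $H_\ast\Gamma Y\to H_\ast\cG$ is $\cD$. The algebra $H^\ast\Gamma Y$ is polynomial. So is the image $\cU$ of $H^\ast\cG$ in it, and $\cU$ has series $E(h)$.
\end{lemm}

\begin{proof}
Stable classes vanish on every $Q_iz$ with $|z|>0$, because these elements die under iterated homology suspension. By the Cartan formula for the coproduct, products of stable classes vanish on them too. So the operations $Q_i$ are zero on $\tilde H_\ast\cG$, and $\cD$ lies in the Hopf kernel. The series of $\cU$ is therefore at most $E(h)$. On the other hand, the primitives of $\cU$ include $\tilde H^\ast Y$. So by (H2) its series is at least $E(h)$. Thus equality holds, and $\cD$ is the whole Hopf kernel.

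Let $V$ be the dual of squaring in cohomology. It is an algebra map on $H_\ast\Gamma Y$ with $VQ_{2i}z=Q_iVz$ for $z$ of even degree. It is onto on $H_\ast Y$, hence onto on $H_\ast\Gamma Y$. So $H^\ast\Gamma Y$ and $\cU$ have no nilpotent elements, and (H3) applies.
\end{proof}

\begin{lemm}\label{l:key}
The image of $\pa^\ast\colon\tilde H^\ast\Gamma Y\to\tilde H^\ast T$ is $B$. The infinite loop map $\Gamma T\to\Gamma Y$ extending $\pa$ has image $\cD$ in homology.
\end{lemm}

\begin{proof}
The composite $\Gamma T\to\Gamma Y\to\cG$ is null-homotopic. By Lemma \ref{l:hopf}, the image of $H_\ast\Gamma T$ is contained in $\cD$. It follows that $\pa_\ast\tilde H_\ast T$ lies in $\cD\cap\tilde H_\ast\Gamma_2Y$. This intersection has the basis $Q_iy$, $i\ge0$, and hence has series $h(t^2)/(1-t)$.

Let $K$ be the mapping cone of $\pa$. There is a map $K\to\cX$ whose adjoint, composed with $X\to\Sigma T$, is the collapse map $K\to\Sigma T$. Consequently, for $b\in\tilde H^\ast T$,
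\begin{equation}\label{e:cone}
\Sigma b\in H^\ast X\text{ pulls back to zero on }K\quad\Longleftrightarrow\quad b\in\img\pa^\ast.
\end{equation}
The left side holds for $b\in B$, since $Sq^i$ vanishes on classes of degree less than $i$ in the space $K$. Thus $B\subset\img\pa^\ast$.

By Lemma \ref{l:coh} (b), this lower bound for the rank of $\pa_\ast$ equals the upper bound just found. So $\img\pa^\ast=B$, and every $Q_iy$ is in the image of $\pa_\ast$. The image of $H_\ast\Gamma T$ is a subalgebra closed under Dyer--Lashof operations, so it contains $\cD$.
\end{proof}

\section{Proofs of Theorems \ref{t2} and \ref{t3}}\label{sec:4}
By \eqref{e:eq}, for $k\ge2$ the loop space $\Omega\cX$ classifies Morin maps of codimension $k-1$. Both classifying spaces thus appear in the fibration sequence
$$
\Omega\Gamma Y\to\Omega\cX\to\Gamma T\to\Gamma Y\to\cX\to\Gamma\Sigma T.
$$
Let $\cK$ be the Hopf kernel of $H_\ast\Gamma T\to H_\ast\Gamma Y$. By Lemma \ref{l:key} and (H1), it has series $E(\kappa)$. It is polynomial by (H3). Since $\cD$ is polynomial, the surjection onto $\cD$ has a multiplicative section, and
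\begin{equation}\label{e:split}
H_\ast\Gamma T\approx\cK\otimes\cD\quad\text{as algebras.}
\end{equation}
We pass from homology to bordism by the natural isomorphism $\N_\ast(Z)\approx H_\ast Z\otimes\N_\ast$, which comes from Thom's splitting of $MO$.

\subsection{The bordism groups}\label{s:groups}

\begin{proof}[Proof of Theorem \ref{t2} (a)]
The bar spectral sequence of the principal fibration $\Gamma T\to\Gamma Y\to\cX$ is multiplicative and converges to $H_\ast\cX$. The algebra $H_\ast\Gamma Y$ is free over $\cD$, so \eqref{e:split} gives
\begin{equation}\label{e:bar}
E^2=\Tor^{H_\ast\Gamma T}(H_\ast\Gamma Y,\Z_2)\approx(H_\ast\Gamma Y/\!/\cD)\otimes\Tor^{\cK}(\Z_2,\Z_2).
\end{equation}
The first factor lies in filtration $0$ and has series $E(h)$. The second is an exterior algebra on the suspensions of the generators of $\cK$, which lie in filtration $1$. It has series $E(t\Delta\kappa)$. Differentials lower filtration by at least $2$, so they vanish on all generators. Hence $H_\ast\cX$ has series $E(h+t\Delta\kappa)$.
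\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} (b)]
Let $k\ge2$, so that $\Gamma Y$ is simply connected. Consider the Eilenberg--Moore spectral sequence of $\Omega\cX\to\Gamma T\to\Gamma Y$. By Lemmas \ref{l:hopf} and \ref{l:key}, the map $H^\ast\Gamma Y\to H^\ast\Gamma T$ has Hopf kernel $\cU$ and cokernel the dual $\cK^\ast$. By (H1) and change of rings,
$$
E_2=\Tor_{H^\ast\Gamma Y}(H^\ast\Gamma T,\Z_2)\approx\cK^\ast\otimes\Tor_{\cU}(\Z_2,\Z_2).
$$
As $\cU$ is polynomial, the second factor is exterior on classes of filtration $-1$, and has series $E(t^{-1}\Delta h)$. Again the generators cannot support differentials. So $H^\ast\Omega\cX$ has series $E(\kappa+t^{-1}\Delta h)$. Replacing $k$ by $k+1$ gives (b). The collapse also shows that
\begin{equation}\label{e:edge}
\text{the induced map }\cK^\ast\to H^\ast\Omega\cX\text{ is injective.}\qedhere
\end{equation}
\end{proof}

\subsection{Elimination of singularities}\label{s:elim}
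The next lemma says that instability is the only source of relations among the stable classes of $\cX$ and $\Omega\cX$.

\begin{lemm}\label{l:rel}
Let $y\in H^\ast X$.
\begin{itemize}
\item[{\rm (a)}] The stable class of $y$ in $H^\ast\cX$ is zero if and only if $y$ is a sum of classes $Sq^iy'$ with $i>|y'|$.
\item[{\rm (b)}] For $k\ge2$, the stable class of $\Sigma^{-1}y$ in $H^\ast\Omega\cX$ is zero if and only if $y$ is a sum of classes $Sq^iy'$ with $i\ge|y'|$.
\end{itemize}
\end{lemm}

\begin{proof}
Both conditions are clearly sufficient. Suppose that $y$ vanishes on $\cX$. Restriction to $Y\subset\Gamma Y$ shows that $r(y)=0$, so $y=\Sigma b$. By \eqref{e:cone} and Lemma \ref{l:key}, $b\in B$. This proves (a).

Suppose that $\Sigma^{-1}y$ vanishes on $\Omega\cX$. Restricting to $\Omega\Gamma Y$, we see that the stable class of $r(y)$ has zero cohomology suspension. Since $H^\ast\Gamma Y$ is polynomial, the suspension is injective on its indecomposables. So this stable class is a decomposable primitive, hence a square. Restriction to $Y$ gives $r(y)=u^2$ for some $u\in\tilde H^\ast Y$.

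Choose $y'$ with $r(y')=u$, and subtract $Sq^{|y'|}y'$ from $y$. We may then assume that $y=\Sigma b$. The stable class of $b$ in $H^\ast\Gamma T$ vanishes on $\Omega\cX$, so by \eqref{e:edge} it maps to zero in $\cK^\ast$. Being primitive, it belongs to the Hopf kernel of $H^\ast\Gamma T\to\cK^\ast$, which is the image of $H^\ast\Gamma Y$. Restriction to $T\subset\Gamma T$ now gives $b\in\img\pa^\ast=B$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} (a) and (b)]
Let $c_\phi\in H^\ast\cG$ be the stable class of $\phi U$. It pulls back to $f_!\phi(\nu_f)$ under the classifying map $P\to\cG$ of $f$. By (H2), the kernel $I$ of $H^\ast\cG\to H^\ast\cX$ is generated by the classes $c_\phi$ that it contains. For such a class, Lemmas \ref{l:rel} (a) and \ref{l:coh} (a) show that $\phi U$ is congruent modulo $J_kU$ to a sum of terms $Sq^i(\psi U)$ with $i>|\psi U|$. These terms vanish on $\cG$. So $I$ is generated by the $c_\phi$ with $\phi\in J_k$.

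It remains to show that a class $\xi\in\N_\ast(\cG)$ comes from $\cX$ if its numbers $\langle\phi_0(TP)\,c,[P]\rangle$ vanish for all $c\in I$. The converse is clear. Extend a basis of the image of $H_\ast\cX$ to a basis of $H_\ast\cG$. Represent its elements by manifolds $Z_i\to\cG$, using manifolds which map to $\cX$ for the elements of the image. The $Z_i$ form an $\N_\ast$-basis of $\N_\ast(\cG)$ \cite{CF}.

After subtracting a class from $\cX$, we have $\xi=\sum N_i\times Z_i$, where only the additional basis elements occur. Suppose that $\xi\ne0$, and take $Z_j$ of largest dimension with $[N_j]\ne0$. The dual basis element $c$ lies in $I$. The numbers of $\xi$ formed with $c$ are the Stiefel--Whitney numbers of $N_j$, so they do not all vanish. This contradiction proves (a).

The same argument applies to $\Omega\cX\to\Omega\cG$, with Lemma \ref{l:rel} (b). It shows that the ideal $J_k$ decides the question for Morin maps of codimension $k-1$, which is (b).
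\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} (c)]
The assertion is that $\N_\ast(\cX)\to\N_\ast(\cG\times\Gamma\Sigma T)$ is injective. It suffices to prove this in homology.

Map the fibration $\Gamma T\to\Gamma Y\to\cX$ to the path fibration of $\Gamma\Sigma T$. Both bar spectral sequences collapse. By \eqref{e:split}, the second factor of \eqref{e:bar} injects into $\Tor^{H_\ast\Gamma T}(\Z_2,\Z_2)$. So the image of $H_\ast\cX\to H_\ast\Gamma\Sigma T$ has series at least $E(t\Delta\kappa)$. The Hopf kernel of this map contains $H_\ast\Gamma Y/\!/\cD$, which has series $E(h)$. The product of these two series is the series of $H_\ast\cX$. By (H1), the Hopf kernel therefore equals $H_\ast\Gamma Y/\!/\cD$, and this injects into $H_\ast\cG$ by Lemma \ref{l:hopf}. So no nonzero primitive of $H_\ast\cX$ dies in both $\cG$ and $\Gamma\Sigma T$, and (H1) completes the proof.
\end{proof}

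\begin{proof}[Proof of Theorem \ref{t2} (c)]
Put $\kappa'=g-h(t^2)/(1-t)$. By (H2) and Lemmas \ref{l:coh} and \ref{l:rel}, the image of $H^\ast\cG$ in $H^\ast\cX$ has series $E(h+t\kappa')$. In the same way, the image of $H^\ast\Omega\cG$ in $H^\ast\Omega\cX$ has series $E(\kappa'+t^{-1}\Delta h)$. The Hopf kernels of the two forgetful maps in homology thus have series $E(t(\Delta\kappa-\kappa'))$ and $E(\kappa-\kappa')$.

We have $h=t^k(1+t+\cdots)$ and $g=t^{2k}(1+2t+\cdots)$. Modulo $t^{8k}$,
\begin{align*}
\kappa-\kappa'&=\frac{g(t^2)}{1-t}-\frac{h(t^4)}{(1-t^2)(1-t^3)}=t^{4k+1}+2t^{4k+2}+\cdots,\\
\Delta\kappa-\kappa'&=\frac{t\,g(t^2)}{1-t}-\frac{t^3h(t^4)}{(1-t^2)(1-t^3)}=t^{4k+1}+t^{4k+2}+\cdots.
\end{align*}
So the kernel of $H_\ast\cX\to H_\ast\cG$ is zero below degree $4k+2$, and nonzero in degrees $4k+2$ and $4k+3$. Since $\N_i\ne0$ for all even $i\ge0$, the kernel in bordism is nonzero exactly when $n+k\ge4k+2$.

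Likewise, for Morin maps of codimension $k-1$ the kernel is nonzero exactly when $n+k-1\ge4k+1$. This is the condition $n\ge3(k-1)+5$.
\end{proof}

\section{Oriented fold bordism groups}\label{sec:5}
By \cite[Theorem 4 (c)]{ESzT} and its proof, the kernel of
\begin{equation}\label{e:so}
C^{1,0}_{\rm so}(4m-1,2m-1)\to C_{\rm so}(4m-1,2m-1)
\end{equation}
is cyclic of order $3^u$. Here $3^u$ is the greatest common divisor of the numbers $\langle p_m(\nu_f),[W]\rangle$, taken over all maps $f\colon W^{4m}\to P^{6m-1}$ of closed oriented manifolds. The exponent $u$ is bounded there by the corresponding exponent for Euclidean targets, which is unbounded as a function of $m$. We show that $u$ does not depend on $m$.

\begin{theo}\label{t:last}
For every $m\ge1$, the kernel of \eqref{e:so} is $\Z_3$.
\end{theo}

\begin{proof}
Wu's formula gives $f_!p_m(\nu_f)\equiv\mathcal P^m(f_!1)$ modulo $3$, where $\mathcal P^m$ is the Steenrod power. This class vanishes, because $f_!1$ has degree $2m-1<2m$. So $u\ge1$.

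For the other inequality put $k=2m-1$, and localize at $3$. In the oriented theory the singular stratum is $BO(k)$, with $\ell=\det\gamma$. The central element $-1\in O(k)$ reverses the orientation of $(\ell\otimes\gamma)\oplus\gamma$, so the Thom space of this bundle is acyclic. The source of \eqref{e:so} is therefore $\Omega_{3k+1}(\Gamma MSO(k))$.

By Snaith's splitting \cite{Sn}, this group is the sum of $\Omega_{3k+1}$ and the reduced bordism groups of the extended powers $D_jMSO(k)$, $j\ge1$. The homology of $MSO(k)$ is free and lies in degrees $k+4i$. So the terms with $j\le2$ are torsion free, as is $\Omega_{3k+1}$. Since $k$ is odd, $D_jMSO(k)$ is $jk$-connected for $j\ge2$. The terms with $j\ge4$ thus vanish, and the term with $j=3$ is the first homology group of the symmetric group $S_3$ with coefficients in the sign representation. This group is $\Z_3$. Hence $u\le1$.
\end{proof}

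\end{document}
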